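\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\underline{X}}
\DeclareMathOperator{\lk}{lk}

\title{Spheres and Retracts in the Lower Multiparametric Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kogan showed that, for generic parameters, the rational cohomology of the lower multiparametric random complex a.a.s.\ has no non-trivial products, while every non-zero Steenrod operation acts non-trivially for suitable parameters. We give short proofs of both theorems. For the first, a single induction shows that from twice the critical dimension upwards, every non-zero class is detected by an embedded sphere. For the second, we show that any finite complex has an iterated suspension which is a.a.s.\ a retract of the random complex, for an open set of parameters.
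\end{abstract}

\section{Introduction}
\subsection{Background}

The Linial--Meshulam--Wallach complex \cite{LM06,MW09} and the random clique complex \cite{Kah09} each draw their randomness from faces of one dimension. Both are special cases of a model of Costa and Farber \cite{CF16}, which has a parameter in every dimension.

\begin{definition}
For every $i\ge 1$, \textbf{select} each $(i+1)$-element subset of $[n]$ with probability $p_i$, all choices being independent. The \textbf{lower multiparametric model} $\X=\X(n;p_1,p_2,\dots)$ is the complex on $[n]$ in which a set is a face when all of its subsets of size at least two are selected.
\end{definition}

Unless stated otherwise, $p_i=n^{-\alpha_i}$ for constants $\alpha_i\ge0$. An event holds \textbf{a.a.s.} if its probability tends to $1$ as $n\to\infty$. Following \cite{Kog24}, we write
\[
S_1^k=\sum_{i=1}^{k+1}\binom{k+1}{i}\alpha_i .
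\]
These numbers are non-decreasing in $k$. The index at which they cross $1$ is called the critical dimension, and it is where rational cohomology first appears.

\begin{theorem}\label{thm:groups}
Let $k\ge1$.
\begin{enumerate}
\item \textup{(Fowler \cite{Fow19})} If $S_1^k<1$, then a.a.s.\ $H^k(\X;\Q)=0$.
\item \textup{(Costa--Farber \cite{CF17})} If $S_1^{k-1}<1<S_1^k$, then a.a.s.\ $H^k(\X;\Q)\ne0$.
\end{enumerate}
\end{theorem}

Cohomology may also be non-zero in several higher degrees \cite{Fow19}, which leaves room for cup products and Steenrod operations. These were studied by Kogan \cite{Kog24}, whose two main theorems we reprove. His later paper \cite{Kog26} collapses $\X$ onto the top dimension in which cohomology survives, but does not revisit the products that could land in that dimension.

\subsection{Results}

Throughout, a \textbf{product} is a cup product of classes of positive degree. The \textbf{cup length} is the largest number of classes of positive degree whose product is non-zero.

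\begin{theorem}[Kogan]\label{thm:cup}
Let $\alpha_1,\alpha_2,\dots$ be non-negative and not all zero.
\begin{enumerate}
\item If $l\ge1$ and $S_1^l>1$, then a.a.s.\ every product in $H^d(\X;R)$ is zero, for all $d\ge 2l$ and all rings $R$.
\item If $S_1^k\neq1$ for all $k\ge1$, then a.a.s.\ $\X$ has cup length at most $1$ over $\Q$.
\end{enumerate}
\end{theorem}

In \cite{Kog24} the exponents are positive, part 1 is stated for $d=2l$, and the absence of products is expressed as ``cup length $1$''. For positive exponents the cup length is indeed exactly $1$, unless $\X$ is a.a.s.\ a forest (Remark~\ref{rem:exact}).

The original proof follows the ways in which a strongly connected complex can be built. It treats $l=1$ through the fundamental group, and $l\ge2$ through a case analysis on the number of vertices. We avoid both by proving a statement which does not mention products and is better suited to induction.

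\begin{theorem}\label{thm:spheres}
Let $l\ge1$ and $S_1^l>1$. Then a.a.s., for all $d\ge2l$ and all abelian groups $G$, every non-zero class in $H^d(\X;G)$ has non-zero restriction to some subcomplex homeomorphic to $S^d$.
\end{theorem}

We take a minimal subcomplex on which the class survives. It has bounded size, so a face count finds a vertex whose link is the boundary of a simplex, and that vertex can be removed. The strategy of bounding a minimal cycle and then counting in its links is due to Kahle \cite{Kah09} (see also \cite{Mal23}), and in the present model the size bound appears in \cite{CF17} and \cite{Kog24}. The removal of the vertex is familiar from the theory of stacked spheres \cite{Kal87}. A forerunner in dimension two is the classification of sparse $2$-complexes in \cite{BHK11}. What we add is that in degrees $d\ge2l$ the count leaves only this one kind of link, and that the removal preserves sparsity. Apart from textbook facts, the only outside input to Theorem~\ref{thm:cup} is Fowler's vanishing theorem. As in \cite{Kog24}, it serves only to exclude rational classes below the critical dimension.

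\begin{theorem}[Kogan]\label{thm:steenrod}
Let $p$ be a prime and $\sigma\neq0$ an element of the mod $p$ Steenrod algebra. There are an integer $D$ and a non-empty open set $A\subset\R_{>0}^D$ such that, if $(\alpha_1,\dots,\alpha_D)\in A$ and $p_i=0$ for $i>D$, then a.a.s.\ $\sigma$ acts non-trivially on $H^*(\X;\Z/p)$.
\end{theorem}

This too follows from a statement about spaces. For $r\ge1$ put
\[
A_r=\Big\{\alpha\in\R_{>0}^{2r}\;:\;(r+1)\alpha_1>1,\quad \sum_{i=1}^{2r}\binom{2r+1}{i+1}\alpha_i<2r+1\Big\}.
\]
This set is open. It is non-empty, since we may take $\frac1{r+1}<\alpha_1<\frac1r$ and the other coordinates small.

\begin{theorem}\label{thm:retract}
Let $K$ be a simplicial complex with $r\ge1$ vertices, let $(\alpha_1,\dots,\alpha_{2r})\in A_r$, and let $p_i$ be arbitrary for $i>2r$. Then a.a.s.\ $\X$ retracts onto a subcomplex homeomorphic to the iterated suspension $\Sigma^rK$.
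\end{theorem}

The idea of suspending a complex until an isolated copy of it appears in $\X$ is Kogan's, and a copy of $\R P^2$ was used earlier to produce torsion in \cite{CFH15}. We replace Kogan's iterated construction by a single join. The variance is then bounded by the standard estimate for a full simplex, and strong connectivity plays no role.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains one topological lemma and one probabilistic lemma. Theorems~\ref{thm:spheres} and~\ref{thm:cup} are proved in Section~\ref{sec:cup}. Theorems~\ref{thm:retract} and~\ref{thm:steenrod} are proved in Section~\ref{sec:steenrod}, which can be read independently. Section~\ref{sec:remarks} lists some consequences and questions.

\section{Preliminaries}\label{sec:prelim}
\subsection{Topology}

Complexes are finite unless stated otherwise, and $f_i(Y)$ is the number of $i$-dimensional faces of $Y$. The link of a face $\rho$ is $\lk\rho=\{\eta:\eta\cap\rho=\emptyset,\ \eta\cup\rho\in Y\}$. In this subsection and in Proposition~\ref{prop:sphere}, cohomology has coefficients in an arbitrary abelian group.

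\begin{definition}
A complex $Y$ is \textbf{$d$-minimal} if some non-zero class $x\in H^d(Y)$ restricts to zero on every proper subcomplex.
\end{definition}

\begin{lemma}\label{lem:minimal}
Let $Y$ be $d$-minimal, where $d\ge2$.
\begin{enumerate}
\item[\textup{(a)}] If $Y$ is the union of two proper subcomplexes $A$ and $B$, then $H^{d-1}(A\cap B)\ne0$.
\item[\textup{(b)}] If $\rho$ is a face with $i$ vertices, $1\le i\le d$, then $\lk\rho$ has at least $d+2-i$ vertices. In case of equality, $\lk\rho$ is the boundary of the simplex on these vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The class $x$ vanishes on $A$ and on $B$, so by Mayer--Vietoris it comes from $H^{d-1}(A\cap B)$.

(b) Let $A$ consist of the faces not containing $\rho$. As $x$ vanishes on $A$, we have $H^d(Y,A)\neq0$. The cochain complex of $(Y,A)$ is the augmented cochain complex of $\lk\rho$ shifted by $i$. Hence $\tilde H^{j}(\lk\rho)\ne0$, where $j=d-i$.

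Suppose $\lk\rho$ has at most $j+2$ vertices, and view it inside $\Delta^{j+1}$. It is not all of $\Delta^{j+1}$, which is acyclic. Nor can it omit a $j$-face: it would then lie in a $j$-dimensional cone $C$, and $0=\tilde H^j(C)\to\tilde H^j(\lk\rho)$ would be onto. So $\lk\rho=\partial\Delta^{j+1}$.
\end{proof}

\subsection{Sparsity in the Lower Model}

Fix $l\ge1$ with $S_1^l>1$, and an integer $N>l+1$ so large that
\begin{equation}\label{eq:N}
(N-l-1)\,S_1^l>N .
\end{equation}

\begin{definition}
For a complex $Z$ let $\mu(Z)=f_0(Z)-\sum_{i\ge1}\alpha_if_i(Z)$. A complex is \textbf{sparse} if $\mu(Z)\ge0$ for each of its subcomplexes $Z$ with at most $N$ vertices.
\end{definition}

\begin{lemma}\label{lem:sparse}
A.a.s.\ $\X$ is sparse, and hence so are all its subcomplexes.
\end{lemma}

\begin{proof}
The probability that $\X$ contains a copy of $Z$ is at most $n^{f_0(Z)}\prod_{i\ge1} p_i^{f_i(Z)}=n^{\mu(Z)}$. This tends to $0$ if $\mu(Z)<0$, and there are finitely many isomorphism types of complexes with at most $N$ vertices.
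\end{proof}

\section{Cup Products}\label{sec:cup}

We keep $l$ and $N$ as above. The main step is deterministic.

\begin{proposition}\label{prop:sphere}
If $d\ge2l$, then every sparse $d$-minimal complex $Y$ is homeomorphic to $S^d$.
\end{proposition}

\begin{proof}
We use induction on the number of vertices. Note that $d\ge l+1\ge2$.

\medskip\noindent\emph{Step 1: $Y$ has fewer than $N$ vertices.}
We order the vertices, starting with those of a $d$-face $\{v_1,\dots,v_{d+1}\}$. Suppose that $W=\{v_1,\dots,v_j\}$ has been chosen and some vertex remains. Let $A$ be the subcomplex induced on $W$, and let $B$ be generated by the faces that have a vertex outside $W$. Then $Y=A\cup B$ and $A\ne Y$. If $\dim(A\cap B)\le d-2$, then $B$ misses our first face and $H^{d-1}(A\cap B)=0$, contrary to Lemma~\ref{lem:minimal}(a). So some vertex outside $W$ forms a face with $d$ vertices of $W$, and we call it $v_{j+1}$.

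In this order, each $v_j$ with $j>l+1$ forms a face with $l+1$ earlier vertices. It is therefore the last vertex of at least $\binom{l+1}{i}$ faces of dimension $i$. If $Y$ had $N$ vertices or more, the subcomplex $Z$ induced on the first $N$ would satisfy
\[
\mu(Z)\le N-(N-l-1)S_1^l<0
\]
by \eqref{eq:N}, contradicting sparsity. In particular, $\mu\ge0$ on \emph{all} subcomplexes of $Y$.

\medskip\noindent\emph{Step 2: some vertex has the boundary of a $d$-simplex as its link.}
Suppose not. Then for $1\le i\le l+1$, the link of every face with $i$ vertices has at least $2(l+2-i)$ vertices. Indeed, Lemma~\ref{lem:minimal}(b) gives at least $d+2\ge2(l+1)$ vertices when $i=1$, since equality is excluded, and at least $d+2-i\ge2(l+2-i)$ when $i\ge2$. Counting incidences between faces of dimensions $i-1$ and $i$, we get
\[
2i\,f_i(Y)\ \ge\ (i+1)f_i(Y)\ \ge\ 2(l+2-i)\,f_{i-1}(Y).
\]
It follows that $f_i(Y)\ge\binom{l+1}{i}f_0(Y)$ for $1\le i\le l+1$. Thus $\mu(Y)\le(1-S_1^l)f_0(Y)<0$, contradicting Step~1.

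\medskip\noindent\emph{Step 3: removing the vertex.}
Let $\lk v=\partial\tau$, where $\tau$ is a set of $d+1$ vertices, and let $A$ consist of the faces not containing $v$.

If $\tau\in Y$, then $Y=A\cup B$, where $B$ is the boundary of the simplex on $\tau\cup\{v\}$. The intersection $A\cap B$ is the full simplex on $\tau$, so Lemma~\ref{lem:minimal}(a) forces $Y=B\cong S^d$.

If $\tau\notin Y$, put $Y'=A\cup\{\tau\}$. Then $Y$ is obtained from $Y'$ by subdividing the maximal face $\tau$ with the new vertex $v$. Every subcomplex $Z'$ of $Y'$ is thereby subdivided into a subcomplex $Z$ of $Y$, so $Y'$ is $d$-minimal. If $\tau\notin Z'$, then $Z=Z'$. Otherwise, passing from $Z'$ to $Z$ increases $f_0$ by $1$, increases $f_i$ by $\binom{d+1}{i}$ for $1\le i<d$, and increases $f_d$ by $d$. For every $i\ge1$ the increase is at least $\binom{l+1}{i}$, so
\[
\mu(Z')\ \ge\ \mu(Z)+S_1^l-1\ >\ 0 .
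\]
Hence $Y'$ is sparse. It has fewer vertices than $Y$, so $Y\cong Y'\cong S^d$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
By Lemma~\ref{lem:sparse} we may assume that $\X$ is sparse, a condition involving neither $d$ nor $G$. Given $0\ne x\in H^d(\X;G)$, choose a subcomplex $Y$ which is minimal subject to $x|_Y\neq0$. It is sparse and $d$-minimal, so $Y\cong S^d$ by Proposition~\ref{prop:sphere}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cup}]
A class of degree strictly between $0$ and $d$ vanishes on every $d$-sphere. Hence so does every product of degree $d$, and part~1 follows from Theorem~\ref{thm:spheres}.

For part~2, let $k\ge1$ be least with $S_1^k>1$. It exists because some $\alpha_i$ is positive. For $1\le j<k$ we have $S_1^j<1$, so a.a.s.\ $H^j(\X;\Q)=0$ by Theorem~\ref{thm:groups}(1). A non-zero product must then have degree at least $2k$, which is excluded by part~1.
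\end{proof}

\begin{remark}\label{rem:exact}
Suppose that in part~2 all $\alpha_i$ are positive. The cup length is exactly $1$ when some class of positive degree is non-zero. For $\alpha_1<1$ this holds a.a.s.\ by Theorem~\ref{thm:groups}(2). For $\alpha_1=1$ the expected number of $2$-faces is at most $n^{-\alpha_2}$, while $G(n,1/n)$ a.a.s.\ contains a cycle, because its numbers of $j$-cycles tend to independent Poisson variables with means $1/(2j)$ \cite[Chapter 3]{JLR}. So a.a.s.\ $H^1(\X;\Q)\ne0$. For $\alpha_1>1$ the expected number of cycles tends to $0$, so $\X$ is a.a.s.\ a forest and has no cohomology in positive degree.
\end{remark}

\section{Steenrod Operations}\label{sec:steenrod}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
Let $L$ be the join $K*\partial\Delta^r$, and let $V$ be its set of $m=2r+1$ vertices. As $\partial\Delta^r\cong S^{r-1}$, we have $L\cong\Sigma^rK$. In particular, $L$ is $(r-1)$-connected. Call an injection $\varphi:V\to[n]$ \textbf{good} if
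\begin{enumerate}
\item[(i)] $\varphi(L)\subset\X$;
\item[(ii)] every selected subset of $\varphi(V)$ is a face of $\varphi(L)$;
\item[(iii)] no vertex outside $\varphi(V)$ has $r+1$ neighbours in $\varphi(V)$.
\end{enumerate}

\noindent\emph{A good injection exists a.a.s.}
Let $T$ count the good injections, and let $q=\prod_{i\ge1} p_i^{f_i(L)}$ be the probability of (i). Conditions (ii) and (iii) concern only sets that are not faces of $\varphi(L)$, so they are independent of (i). The probability that one of them fails is at most
\[
2^m\max_{i\le2r}p_i+2^m n\,p_1^{\,r+1}=o(1).
\]
Therefore $E(T)=(1-o(1))\,n^mq$.

If the images of two injections share $j$ vertices, then both satisfy (i) with probability at most $q^2n^{c_j}$, where $c_j=\sum_{i\ge1}\binom{j}{i+1}\alpha_i$. The ratio $c_j/j=\sum_{i\ge1}\binom{j-1}{i}\frac{\alpha_i}{i+1}$ is non-decreasing in $j$, and $c_m<m$ by the definition of $A_r$. So $c_j<j$ for $1\le j\le m$. There are at most $n^{2m}$ pairs with $j=0$, and $O(n^{2m-j})$ pairs for each $j\ge1$, whence
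\[
E(T^2)\le n^{2m}q^2\Big(1+\sum_{j=1}^mO(n^{c_j-j})\Big)=(1+o(1))\,n^{2m}q^2 .
\]
By Cauchy--Schwarz, $P(T>0)\ge E(T)^2/E(T^2)\to1$.

\medskip\noindent\emph{A good injection gives a retraction.}
Identify $L$ with its image, and let $B$ be the subcomplex generated by the faces of $\X$ that are not in $L$. Each such face has a vertex outside $V$ by (ii), and so has at most $r$ vertices in $V$ by (iii). Thus $\dim(L\cap B)\le r-1$. Since $L$ is $(r-1)$-connected, the inclusion $L\cap B\to L$ extends, cell by cell, to a map $B\to L$. Together with the identity of $L$, this map retracts $\X=L\cup B$ onto $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steenrod}]
We may assume that $\sigma$ is homogeneous, since its components send a class to different degrees. As $\sigma$ is a non-zero stable operation, $\sigma(y)\neq0$ for some reduced mod $p$ class $y$ on some space. We may take that space to be a possibly infinite simplicial complex, by CW approximation and \cite[Theorem 2C.5]{Hat}. Over a field, $\sigma(y)$ evaluates non-trivially on some cycle, and this cycle lies in a finite subcomplex $K$. So $\sigma$ acts non-trivially on $\tilde H^*(K;\Z/p)$ and, by stability, on the reduced cohomology of every iterated suspension of $K$.

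Let $r=f_0(K)$, $D=2r$ and $A=A_r$. By Theorem~\ref{thm:retract} there is a.a.s.\ a retraction $\X\to\Sigma^rK$. The induced map on cohomology is injective and commutes with $\sigma$, so $\sigma$ acts non-trivially on $H^*(\X;\Z/p)$.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:remarks}

\begin{itemize}
\item Theorem~\ref{thm:spheres} applies to more than products. If $S_1^l>1$ and $d\ge2l$, then a.a.s.\ every cohomology operation $H^c\to H^d$ with $0<c<d$ vanishes on $\X$, because it vanishes on $S^d$. In particular, Steenrod operations can connect distinct positive degrees only below twice the critical dimension.
\item Applying Theorem~\ref{thm:retract} to a Moore space shows that any given finite abelian group is a.a.s.\ a direct summand of an integral homology group of $\X$, for an open set of exponents.
\item We have not treated the boundary case $S_1^k=1$, left open in \cite{Kog24}, or products over finite fields in degrees below twice the critical dimension.
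\end{itemize}

\end{document}
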